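# Total scarring in classical chaotic dynamics with noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the slowest-decaying eigenfunctions of a noisy Perron-Frobenius operator can concentrate all of their intensity on unstable periodic orbits. The systems are uniformly hyperbolic perturbed cat maps with a large kick $K$, whose least unstable orbits have any prescribed Lyapunov exponent $\Lambda$. For $K\to\infty$ and noise $D=o(1/K)$ we find the limit of the whole spectrum, and show that the gap tends to $\Lambda$. The fraction of intensity farther than $\delta$ from those orbits is at most $C[(K\delta^2)^{-1/4}+(DK)^{3/8}]$, however weak the noise. A selection rule on the phase of the eigenvalue produces anti-scars.

---

***Introduction.*** Chaotic dynamics spreads densities over the phase space, so an eigenfunction that singles out one trajectory calls for an explanation. The best known examples are Heller's quantum scars [1].

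Lippolis, Shudo, Yoshida and Yoshino [2] observed a classical counterpart numerically: subleading eigenfunctions of noisy evolution operators are enhanced near periodic orbits. They argued heuristically that the enhancement marks the places of weakest instability, and suggested that the smallest finite-time Lyapunov exponent could stand in for the decay rate. Later studies added numerical evidence [3,4], and related ideas appear in the theory of passive scalar decay [5].

On the rigorous side, the resonances of Anosov maps are known to be discrete and stable under noise [6–9]. Nontrivial ones exist generically near linear maps [10], and they have been computed for special rational maps [11]. These results do not locate the intensity of an eigenfunction, and we know of no earlier proof of classical scarring.

Here we prove that the effect occurs, and that it can be total. We study
$$
\mathcal L=e^{D\nabla^2}\mathcal U,\qquad \mathcal U\rho=\rho\circ f^{-1},\qquad D>0, \tag{1}
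$$
on $L^2$ of the unit torus. This is one step of an area-preserving map $f$, followed by a Gaussian kick.

***Classical scars.*** Fix $a>0$ and an integer $\nu\ge1$. For integers $K\ge 2a$ with $K\equiv1 \pmod\nu$, let
$$
f(x,y)=\big(x+g(y),\;x+y+g(y)\big),\qquad g(y)=Ky-\frac{K-a}{2\pi\nu}\sin 2\pi\nu y . \tag{2}
$$
The formula with $K=1$ and $a=1-2\pi\varepsilon$ is the perturbed cat map of Ref. [2]. Since $g'\ge a$, the map is Anosov.

The set $\mathcal P=(\nu^{-1}\mathbb Z/\mathbb Z)^2$ is permuted by $f$ exactly as by Arnold's cat map, and $g'=a$ on it. Its orbits have the smallest Lyapunov exponent of $f$, given by $2\cosh\Lambda=2+a$. Any $\Lambda>0$ can be prescribed, and every periodic orbit of Arnold's map belongs to $\mathcal P$ for some $\nu$. For $\nu=1$, $\mathcal P$ is the fixed point at the origin. We consider the limit
$$
K\to\infty,\qquad DK\to0, \tag{3}
$$
with no lower bound on $D$.

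**Theorem 1 (spectrum).** *In the limit (3), the eigenvalues of $\mathcal L$ converge, with algebraic multiplicities and locally in $\mathbb C\setminus\{0\}$, to the following list. The number $1$ appears once. Each orbit in $\mathcal P$, of period $T$, contributes $\omega e^{-m\Lambda}$ with multiplicity $m$, for every $m\geq1$ and every $\omega$ with $\omega^T=1$. In particular, the slowest decay rate tends to $\Lambda$.*

We call the $\nu^2$ eigenvalues with $m=1$, and their eigenfunctions, *slow*. For $\nu=1$ there is just one: the second eigenfunction, whose eigenvalue is real and simple.

**Theorem 2 (total scars).** *There are $K_0,c,C>0$, depending only on $a$ and $\nu$, with the following property. If $K\ge K_0$ and $DK\le c$, then every slow eigenfunction $\phi$ satisfies, for all $\delta>0$,*
$$
\frac{\int_{\operatorname{dist}(\cdot,\mathcal P)>\delta}|\phi|^2}{\int|\phi|^2}
+\frac{\sup_{\operatorname{dist}(\cdot,\mathcal P)>\delta}|\phi|}{\max_{\mathcal P}|\phi|}
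\le C\Big[(K\delta^2)^{-1/4}+(DK)^{3/8}\Big]. \tag{4}
$$

Thus, for $\nu=1$, the normalized intensity converges to a Dirac mass on the unstable fixed point. The bound also survives $D\to0$ at fixed $K$.

**Theorem 3 (anti-scars).** *Suppose a slow eigenvalue tends to $\omega e^{-\Lambda}$ along (3). If $p\in\mathcal P$ has period $T$ and $\omega^T\ne1$, then $|\phi(p)|/\max|\phi|\to0$.*

For $\nu=2$, $\mathcal P$ consists of the origin and one orbit of period three, with equal exponents. The two slow eigenfunctions with $\omega=e^{\pm2\pi i/3}$ peak on the period-three orbit, and their relative amplitude at the origin tends to zero. This is the pattern seen numerically at $K=1$ in Fig. 2(d) of Ref. [2].

***Methodology.*** Constants $c,C$ are independent of $K$ and $D$, and $o(1)$ refers to (3). Put
$$
\theta=e^{-\Lambda},\qquad \ell=\nu\sqrt K,\qquad r=\ell\sqrt{2D},\qquad z=(u,v)=\ell\,(y-x,\,y).
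$$
The torus now has side $\ell$, the set $\mathcal P$ is the lattice $\sqrt K\,\mathbb Z^2$, and $r\to0$. The kick is $r(\xi+\xi',\xi')$, with $\xi,\xi'$ independent standard normal variables. The map becomes
$$
f^{-1}(u,v)=(h(u)-v,\,u),\qquad h(q)=(K+2)q-\frac{(K-a)\sqrt K}{2\pi}\sin\frac{2\pi q}{\sqrt K}.
$$
If $d(q)$ is the distance from $q$ to $\sqrt K\,\mathbb Z$, then
$$
2+a+4d^2\le h'\le 2+a+2\pi^2d^2,\qquad |h''|\le4\pi^2d . \tag{5}
$$
An imaginary displacement $s$ with $|s|\le1$ lowers $\operatorname{Re}h'$ by at most $Cs^2$. Hence there is $t_0>0$ such that, on the strip $\Sigma=\{|\operatorname{Im}q|<t_0\}$,
$$
\operatorname{Re}h'(q)\ge2+b(\operatorname{Re}q),\qquad b=a/2+4d^2 . \tag{6}
$$
Fix $\theta_1=(1+a/2)^{-1}$, $t'=t_0/2$, and $t\in(\theta_1t',t')$.

Following Faure and Roy [8], we use exponential Fourier weights. Write $\rho=\ell^{-1}\sum\hat\rho_{jk}e^{i(ju+kv)}$ with $j,k\in(2\pi/\ell)\mathbb Z$. Let $\mathcal H$ be the Hilbert space in which $\psi_{jk}=e^{t(|k|-|j|)}\hat\rho_{jk}$ are orthonormal coordinates. Its norm is $\|\cdot\|$.

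We show below that $\mathcal U$ is bounded on $\mathcal H$. Then $\mathcal L$ maps both $\mathcal H$ and $L^2$ into functions with Gaussian Fourier decay, which lie in both spaces. The nonzero eigenvalues and their generalized eigenspaces are therefore the same on both.

*Proof of Theorem 1.* **Step 1: a bound uniform in $K$.** We have
$$
\widehat{\mathcal U\rho}_{j',-j}=\ell^{-1}\sum_k\hat\rho_{jk}\int_0^\ell e^{i[jh(u)+(k-j')u]}\,du .
$$
Move the contour to $u+it\sigma_j$, where $\sigma_j=\operatorname{sgn}j$ and $\sigma_0=1$. In the coordinates $\psi$ this gives $\mathcal U=A\mu B$, where
$$
(B\psi)(j,u)=\ell^{-1/2}\sum_k e^{iku-t(|k|+\sigma_jk)}\psi_{jk},
$$
$$
(A\varphi)_{j',-j}=\ell^{-1/2}e^{-t(|j'|-\sigma_jj')}\int_0^\ell e^{-ij'u}\varphi(j,u)\,du,
$$
and $\mu$ multiplies by $\mu(j,u)=e^{2t|j|+ijh(u+it\sigma_j)}$. By Parseval's identity, $A$ and $B$ are contractions. By (6), $|\mu|\le e^{-t|j|b(u)}$. The noise is a Fourier multiplier $G$ with $0<G\le1$.

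Factor $\mu=\mu_1\mu_2$ with $|\mu_1|=|\mu_2|$. Then $\mathcal L=(GA\mu_1)(\mu_2B)$ has the same nonzero spectrum, with multiplicities, as $\mathcal M=\mu_2BGA\mu_1$. The kernel of $BGA$ in the variables $(j,u)$ is bounded by $1/\ell$. Therefore
$$
\|\mathcal M\|_{\rm HS}\le\ell^{-1}\sum_j\int_0^\ell e^{-t|j|b(u)}du\le1+\frac1{\pi t}\int_0^\ell\frac{du}{b(u)}\le C . \tag{7}
$$

**Step 2: the traces.** For $n\ge2$, multiplying the kernels gives
$$
\operatorname{tr}\mathcal M^n=\ell^{-n}\sum_{j_1,\dots,j_n}\int_{[0,\ell]^n}\prod_iG_{j_{i+1},-j_i}\;e^{i\,j\cdot F(U)}\,du . \tag{8}
$$
Here indices are cyclic, $U_i=u_i+it\sigma_{j_i}$, and $F_i(U)=h(U_i)-U_{i+1}-U_{i-1}$. The integrand is bounded by $\prod_i e^{-t|j_i|b(u_i)}$. There are three kinds of terms.

(a) The term $j=0$ equals $1$.

(b) Suppose $j_i=0\ne j_{i+1}$ for some $i$. The $u_i$ integral forces $j_{i-1}=-j_{i+1}$, which is impossible for $n=2$. For $n\ge3$, by (7), these terms total at most
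$$
C\ell^{-2}\sum_{j\ne0}\Big(\int_0^\ell e^{-t|j|b}du\Big)^2\le C\ell^{-2}\sum_{j\neq0}\frac{e^{-ta|j|}}{|j|}\le \frac{C\log\ell}{\ell}.
$$

(c) Suppose no $j_i$ vanishes. Write $j_i=2\pi l_i/\ell$ and $u_i=\sqrt K\,n_i+u_i'$, with $n_i\in\mathbb Z/\nu\mathbb Z$ and $|u_i'|\le\sqrt K/2$. The shifts produce the phase
$$
\exp\Big[\frac{2\pi i}\nu\sum_il_i(3n_i-n_{i+1}-n_{i-1})\Big].
$$
Within each residue class of $l$ modulo $\nu$, the sum over $j$ is a Riemann sum. The associated step function is dominated by the integrable function $\prod_i\exp[-t|j_i|(a/2+4u_i'^2)/\nu]$. Pointwise, $G\to1$ and $h(q)\to(2+a)q+2\pi^2q^3/3$. Let $F^\infty$ be the corresponding limit of $F$. Apart from the phase, each class converges to $\nu^{-n}I_n$, where
$$
I_n=(2\pi)^{-n}\int_{\mathbb R^{2n}}e^{i\,j\cdot F^\infty(U)}\,du\,dj .
$$
Summing the phase over the classes imposes $3n_i\equiv n_{i+1}+n_{i-1}$. The number of solutions is the number $\mathcal N_n$ of fixed points of $f^n$ in $\mathcal P$.

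To evaluate $I_n$, insert $\exp[-\epsilon\sum_i(U_i^2+j_i^2)]$, which can be removed as $\epsilon\to0$ by dominated convergence. Return the contours to the real axis. The $j$ integral is then a Gaussian approximation to $\delta(F^\infty(u))$. The Jacobian matrix of $F^\infty$ is symmetric and at least $a$, so $F^\infty$ is a diffeomorphism of $\mathbb R^n$ vanishing only at $0$. Its determinant there is $2\cosh n\Lambda-2$. We conclude that
$$
\operatorname{tr}\mathcal M^n\to1+\frac{\mathcal N_n}{2\cosh n\Lambda-2}=1+\mathcal N_n\sum_{m\ge1}m\,\theta^{mn}.
$$
This is the $n$th power sum of the list in Theorem 1.

**Step 3: determinants.** For a Hilbert-Schmidt operator, the regularized determinant $\det_2(1-\zeta\mathcal M)$ is entire, and its zeros are the inverse eigenvalues. Near $0$ it equals $\exp(-\sum_{n\ge2}\zeta^n\operatorname{tr}\mathcal M^n/n)$. Both it and $\det_2(1-\zeta\mathcal M)\,(1-\zeta\mathcal M)^{-1}$ are bounded by $\exp[(1+|\zeta|^2\|\mathcal M\|_{\rm HS}^2)/2]$; see [12].

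By (7), the determinants form a normal family. By Step 2, they converge locally uniformly to the canonical product of the list. Hurwitz's theorem finishes the proof. ∎

The proof also covers $D=0$, where the eigenvalues on $\mathcal H$ are the Ruelle resonances.

Since $(1-\zeta\mathcal L)^{-1}=1+\zeta GA\mu_1(1-\zeta\mathcal M)^{-1}\mu_2B$, the resolvent of $\mathcal L$ is uniformly bounded on circles that avoid $0$ and the list. Let $\Pi$ be the spectral projector of the slow eigenvalues, and $\bar\rho$ the mean of $\rho$. Contour integration gives, far enough along (3),
$$
\mathcal L^k\rho=\bar\rho+\mathcal L^k\Pi\rho+\mathcal R_k\rho,\qquad \|\Pi\|\le C,\qquad\|\mathcal R_k\|\le C\theta^{3k/2}, \tag{9}
$$
with $\operatorname{rank}\Pi=\nu^2$ and $\mathcal R_{k+k'}=\mathcal L^{k'}\mathcal R_k$. From now on $\lambda$ is a slow eigenvalue, and we may assume $\theta^{9/8}\le|\lambda|\le\theta^{7/8}$.

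***Analogy with quantum scars.*** Eigenstates of a quantized linear cat map can place half of their mass on a periodic orbit as $\hbar\to0$ [13], and one half is the maximum [14]. In Theorem 2 the mass tends to one. The two limits differ, since our map changes with $K$, but the instability $\Lambda$ of the scarred orbits stays fixed.

The limiting eigenvalues $e^{-m\Lambda}$ are the familiar resonances of an isolated saddle [15]. The orbits in $\mathcal P$ thus behave like open systems, with the rest of the torus acting as an absorber. This complements the comparison with open quantum maps in Ref. [2].

***Origin of classical scars.*** The proof of Theorem 2 rests on one idea. The amplitude at $z$ is at most of order $|\lambda|^{-n}$, where $n$ is the time the backward dynamics needs to stretch the noise width $r$ to order one. That bound is attained when the backward orbit ends near $\mathcal P$, and such orbits dominate the intensity.

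**Stretching factors.** We use the tridiagonal form of the linearized dynamics, as in [16]. For a real sequence $q=(q_0,\dots,q_{n-1})$, let $H(q)$ have diagonal entries $h'(q_i)$ and off-diagonal entries $-1$. Put $J(q)=\det H(q)$, with $J(\emptyset)=1$.

The three-term recurrence and (5) show that adding an entry at either end multiplies $J$ by at least $1/\theta$. Expanding the determinant at a junction, and using Cramer's rule, we get
$$
(1-\theta^2)J(q)J(q')\le J(qq')\le J(q)J(q'),\qquad 0<(H^{-1})_{ik}\le \frac{C}{J(q_i,\dots,q_k)}\le C\theta^{k-i} \tag{10}
$$
for $i\le k$. Consequently $|\partial_i\log J|=|h''(q_i)|(H^{-1})_{ii}\le C$. For $n$ zero entries, $J\asymp\theta^{-n}$.

Write $f^{-i}z=(u_i,u_{i-1})$ in the plane, so that $u_{i+1}+u_{i-1}=h(u_i)$. Set
$$
J_n(z)=J(u_0,\dots,u_{n-1})=\partial u_n/\partial u_0 .
$$
This function is periodic under the lattice $\mathcal P$. The pair $(u_{-1},u_n)$ is a global coordinate system, with area element $du_{-1}\,du_n/J_n$.

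We also need a shadowing estimate. Consider two sequences indexed by $-1,\dots,n$, each obeying the recursion up to some defects. By the mean value theorem, their difference $\Delta$ solves $H(q)\Delta=\text{source}$, with each $q_i$ between the two entries. The source consists of the defects and the boundary differences $\Delta_{-1},\Delta_n$. By (10) and the bound on $\partial_i\log J$:

**(S)** If the source has $\ell^1$ norm at most $E$, then $\sum|\Delta_i|\le CE$. On every block of indices, the determinants of the two sequences and of $q$ agree within a factor $e^{CE}$.

**Noisy orbits.** We have $\mathcal L^N\rho(z)=\mathbb E\,\rho(\tilde z_N)$, where $\tilde z_0=z$ and
$$
\tilde z_{i+1}=f^{-1}\big(\tilde z_i+r(\xi_i+\xi_i',\xi_i')\big).
$$
Let $w_i$ be the abscissa after the $i$th kick. With $w_{-1}=v$ and $\tilde z_N=(w_N,w_{N-1})$,
$$
w_0=u+r(\xi_0+\xi'_0),\qquad w_{i+1}+w_{i-1}-h(w_i)=r\eta_i .
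$$
Here $\eta_i=\xi_{i+1}+\xi'_{i+1}-\xi_i'$, except that $\eta_{N-1}=-\xi'_{N-1}$. No $\eta_i$ involves $\xi_0$.

Put $S=1+\sum_{i\ge0}\theta^i(|\xi_i|+|\xi_i'|)$. By convexity, $\mathbb E\,e^{\epsilon S^2}<\infty$ for small $\epsilon$. Solving forward for $\Delta_i=w_i-u_i$ gives
$$
\Delta_i=J(q_0,\dots,q_{i-1})\Delta_0+r\sum_{k<i}J(q_{k+1},\dots,q_{i-1})\eta_k,
$$
so $|\Delta_i|\le CrS\,J(q_0,\dots,q_{i-1})$.

Given $n\le N$, let $i\le n$ be the largest index with $\sum_{k<i}|\Delta_k|\le1$. Up to that index, the determinants of $u$, $q$ and $w$ are comparable. Hence
$$
\sum_{k\le i}|\Delta_k|\le CrSJ_i,\qquad\text{and either } i=n\text{ or }J_i\ge\frac c{rS}. \tag{11}
$$
It follows that
$$
J(w_0,\dots,w_{n-1})\ge c\min\{J_n,\,1/(rS)\}. \tag{12}
$$

The first lemma converts bounds in $\mathcal H$ into pointwise ones. Testing along stable curves is an idea from [7,9].

**Lemma 1.** *For each $\beta\in(0,1]$ there are $n_0$ and $C$ such that, for all $n\geq 0$ and $\rho\in\mathcal H$, the restriction of $\mathcal L^{n+n_0}\rho$ to $\{rJ_n\ge\beta\}$ has $L^2$ and $L^\infty$ norms at most $C\|\rho\|$.*

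*Proof.* By density, take $\rho$ to be a trigonometric polynomial. Let $N=n+n_0$, and freeze all noise variables except $\xi_0$. The first kicked point then runs along a horizontal line.

Call a graph $v=\chi(u)$ admissible if $\chi$ is holomorphic on $\Sigma$, real on $\mathbb R$, and $|\chi'|\le\theta_1$. By (6), $\operatorname{Re}(h-\chi)'\ge1/\theta_1$. So $h-\chi$ is injective on $\Sigma$, and it multiplies distances and imaginary parts by at least $1/\theta_1$. It therefore has an inverse from $\Sigma$ into $\Sigma$. The graph of that inverse is admissible, and is the image of the original graph under $f^{-1}$. Real translations also preserve admissibility.

Thus $\tilde z_N$ runs along an admissible graph $\chi$. As a function of its abscissa, $\xi_0=X(u)$ is a composition of such inverses and real affine maps, so it is univalent on $\Sigma$. We have
$$
\mathcal L^N\rho(z)=\mathbb E\int_{\mathbb R}\rho(u,\chi(u))\,\frac{e^{-X^2/2}}{\sqrt{2\pi}}\,X'(u)\,du .
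$$
On the real axis, (12) gives
$$
X'=\frac1{rJ(w_0,\dots,w_{N-1})}\le C\theta^{n_0}S/\beta .
$$
Koebe's distortion theorem gives $|X'|\le12X'(u)$ within distance $t'$ of a real point $u$. Also $|X(u)|\le S$. For large $n_0$, an imaginary displacement of at most $t'$ therefore multiplies $|e^{-X^2/2}X'|$ by at most $Ce^{\epsilon S^2}$, with $\epsilon$ as small as we wish. In particular, this factor still decays at infinity.

Split $\rho=\rho_++\rho_-$ according to $\sigma_j$, and move the two contours by $\pm it'$. This yields
$$
|\mathcal L^N\rho(z)|\le C\,\mathbb E\big[e^{\epsilon S^2}\Phi(\tilde z_N)\big],\qquad
\Phi(u,v)=\sum_\pm\sup_{v'\in\mathbb C,\ |v'|\le\theta_1t'}|\rho_\pm(u\pm it',v+v')| .
$$
Since $\theta_1t'<t<t'$, Cauchy-Schwarz gives
$$
\sup\Phi\le\ell^{-1}\sum|\hat\rho_{jk}|e^{-t'|j|+\theta_1t'|k|}\le C\|\rho\|.
$$
Bounding the squared supremum over $v'$ by the integral over $|v'|\le t$, and applying Parseval, gives $\|\Phi\|_{L^2}\le C\|\rho\|$. For each noise realization, $z\mapsto\tilde z_N$ preserves area. Minkowski's inequality concludes the proof. ∎

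Let $Q=[-s_0,s_0]^2$, where $s_0$ is a large constant fixed below. For $p\in\mathcal P$, let $\rho_p$ be the periodization on the torus of $e^{-(u-u_p)^2-(v-v_p)^2}$. Then $\|\rho_p\|\le C$ and $\bar\rho_p=\pi/\ell^2$.

**Lemma 2.** *Fix $s_0$ and $\beta$. There is $c>0$ such that, for each fixed $m\ge2$ and far enough along (3), the following holds uniformly in $n$ and $z$. If $f^{-n}z\in p+Q$ and $\beta\le rJ_n(z)\le1$, then*
$$
\mathcal L^{n+m}\rho_{p'}(z)\ge c\,\theta^m\ \text{ for } p'=f^{-m}p,\qquad \mathcal L^{n+m}\rho_{p'}(z)=o(1)\ \text{ for all other }p'\in\mathcal P .
$$

*Proof.* After a lattice translation, assume $p=0$ and $(u_n,u_{n-1})\in Q$. Put $N=n+m$, and note that $n\le\Lambda^{-1}\log(1/r)$. With probability at least $1/2$, the variables other than $\xi_0$ satisfy
$$
r\sum_{i<N}|\eta_i|\le1,\qquad|\xi_0'|+\sum_{i<N}\theta^i|\eta_i|\le C .
$$
Freeze such values. The map $\xi_0\mapsto w_N$ is a bijection of $\mathbb R$ with derivative $rJ(w_0,\dots,w_{N-1})$.

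When $|w_N|\le1$, compare $w$ with the sequence $(u_{-1},\dots,u_n,0,\dots,0)$. The latter has bounded defects, located at $n$ and $n+1$. By (S), $|w_{N-1}|\le C$ and $J(w_0,\dots,w_{N-1})\le C\theta^{-m}J_n$. The first row of $H^{-1}$ in (10) gives
$$
|w_0-u|\le Cr\sum_k\theta^k|\eta_k|+C/J_n\le Cr,
$$
so $|\xi_0|\le C$. The event $|w_N|\le1$ therefore has probability at least $c\theta^m/(rJ_n)\ge c\theta^m$. On it, $\rho_0(\tilde z_N)\ge c$. This proves the first claim.

For the second, work on the event where $S\le S_0$ and $r\sum_{i<N}|\eta_i|\le1$. The index $i$ in (11) satisfies $\theta^{i-n}\le J_n/J_i\le CS_0$, and $|\Delta_{i-1}|+|\Delta_i|\le CS_0$. Since $|h(q)|\le C(1+|q|^3)$, a bounded number of steps back from $(u_n,u_{n-1})\in Q$ bounds $(u_i,u_{i-1})$. A bounded number of steps forward from $(w_i,w_{i-1})$ then bounds $\tilde z_N$ in terms of $S_0$ and $m$.

The other points of $\mathcal P$ are at distance at least $\sqrt K$ from the origin, so their Gaussians are $o(1)$ at $\tilde z_N$. The probability of the complementary event tends to zero as $r\to0$ and then $S_0\to\infty$. ∎

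**Counting orbits.** Put $|z|=\max\{d(u),d(v)\}$, and define
$$
Z(R)=\sum_{n\ge0}|\lambda|^{-2n}\operatorname{area}\{z\in Q:J_n\le R\},
$$
$$
Y(R,s)=\sum_{n\ge0}|\lambda|^{-2n}\min\big\{1,\ \operatorname{area}\{|z|>s,\ J_n\le R\}\big\}.
$$
Write $Y(R)$ when the restriction on $|z|$ is dropped. All these sums vanish for $R<1$.

**Lemma 3.** *For a suitable $s_0$ and all $R,M,s\ge1$,*
$$
Z(R/M)\le CM^{-3/4}Z(R),\qquad Z(R)\ge cR^{3/4},\qquad Y(R,s)\le C+Cs^{-1/2}Z(R). \tag{13}
$$

*Proof.* Take an orbit with $z\in Q$, $J_n\le R$ and boundary values $(u_{-1},u_n)=(\alpha,\alpha')$. For $|\alpha''|\le1$, consider the orbit on the indices $-m-1,\dots,n$ with boundary values $(\alpha'',\alpha')$. Compare it with the original orbit, extended to the left by zeros.

By (S), its stretching factor is at most $C\theta^{-m}J_n(\alpha,\alpha')$. By (10), its entry at index $-m$ is at most $C_1+C\theta^m$ in modulus, with $C_1$ independent of $s_0$. So it starts in $Q$ if $s_0>C_1+1$ and $m$ is large enough.

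Integrate the area element over $\alpha'$ and $\alpha''$, then average over $\alpha$. We find
$$
\operatorname{area}\{z\in Q:J_{n+m}\le C\theta^{-m}R\}\ge c\,\theta^m\operatorname{area}\{z\in Q:J_n\le R\}.
$$
Summing over $n$ gives
$$
Z(C\theta^{-m}R)\ge c\,(\theta/|\lambda|^2)^mZ(R)\ge c\,\theta^{-3m/4}Z(R).
$$
As $Z$ is nondecreasing and $Z(1)\ge1$, the first two inequalities follow.

By (5), $J_2\ge c\,(1+d(u_0)^2)(1+d(u_1)^2)$. Since $v=h(u_0)-u_1$, we also have $d(v)\le C(1+d(u_0)^3)+d(u_1)$. Hence
$$
J_2(z)\ge c\,|z|^{2/3}. \tag{14}
$$
Now use (10) and area preservation to remove the first two steps of each orbit:
$$
Y(R,s)\le C+|\lambda|^{-4}\,Y(C_2Rs^{-2/3}), \tag{15}
$$
where $C_2$ is independent of $s_0$. Choose $s_0$ so large that $M_0=s_0^{2/3}/C_2$ satisfies $M_0^{1/8}\ge\theta^{-5}$. Then
$$
Y(R)\le\nu^2Z(R)+Y(R,s_0)\le\nu^2Z(R)+C+M_0^{1/8}\,Y(R/M_0).
$$
Iterate until the argument falls below $1$. By the first two inequalities,
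$$
Y(R)\le C\sum_{i\ge0}M_0^{i/8-3i/4}Z(R)+CR^{1/8}\le CZ(R).
$$
For large $s$, inserting this in (15) gives the third inequality. For bounded $s$, use $Y(R,s)\le Y(R)$. ∎

*Proof of Theorem 2.* Set $R=1/r$. By Lemma 3, fix $\beta\le1/(2+a)$ such that $Z(\beta R)\le Z(R)/2$. For $p\in\mathcal P$, define
$$
E_n(p)=\{z:\ f^{-n}z\in p+Q,\ \ \beta R<J_n(z)\le R\}.
$$
Reversing an orbit preserves both area and $J_n$. Therefore
$$
\sum_n|\lambda|^{-2n}\operatorname{area}E_n(p)=Z(R)-Z(\beta R)\ge Z(R)/2 . \tag{16}
$$
Each $z$ lies in a bounded number of the $E_n(p)$, because $J_{n+1}\ge J_n/\theta$.

Let $n(z)$ be the last index with $J_n(z)\le R$, and let $n_*$ be its common value on $\mathcal P$. Then $\theta^{-n_*}\asymp R$. On $\mathcal P$ we have $J_{n+1}\le(2+a)J_n$, so $f^{n_*}p\in E_{n_*}(p)$.

*Lower bound.* Let $\rho=\sum_p\kappa_p\rho_p$ with $\max|\kappa_p|=1$. Apply Lemma 1 to $\mathcal R_{n+m}\rho=\mathcal L^{n+n_0}\mathcal R_{m-n_0}\rho$, and combine (9) with Lemma 2. For $z\in E_n(p)$ and $p'=f^{-m}p$,
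$$
\mathcal L^{n+m}\Pi\rho(z)=\kappa_{p'}\,\mathcal L^{n+m}\rho_{p'}(z)+O(\theta^{3m/2})+o(1), \tag{17}
$$
where the implied constant does not depend on $m$.

Fix $m$ large, and choose $p$ so that $|\kappa_{p'}|=1$. Far enough along (3), the right side has modulus at least $c\theta^m$. In particular $\Pi\rho\ne0$. The $\nu^2$ functions $\Pi\rho_p$ therefore form a basis of the range of $\Pi$.

Any slow eigenfunction can thus be normalized as $\phi=\Pi\rho$, with $\rho$ as above and $\|\phi\|\le C$. Then (17) gives $|\phi|\ge c|\lambda|^{-n}$ on $E_n(p)$ for every $n$. With (16),
$$
\int|\phi|^2\ge cZ(R),\qquad\max_{\mathcal P}|\phi|\ge c|\lambda|^{-n_*}. \tag{18}
$$

*Upper bound.* On $\{n(z)=n\}$ we have $rJ_{n+1}>1$. Write $\phi=\lambda^{-n-1-n_0}\mathcal L^{n+1+n_0}\phi$. By Lemma 1, the $L^2$ and $L^\infty$ norms of $\phi$ on that set are at most $C|\lambda|^{-n}$. Hence $\int_{|z|>s}|\phi|^2\le CY(R,s)$. By (13) and (18),
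$$
\frac{\int_{|z|>s}|\phi|^2}{\int|\phi|^2}\le C\big(s^{-1/2}+R^{-3/4}\big).
$$

For the supremum, $n(z)\le n_*+C$ everywhere. By (14), either $n(z)\le1$ or $\theta^{-n(z)}\le CR|z|^{-2/3}$. Thus, for $|z|>s$,
$$
\frac{|\phi(z)|}{\max_{\mathcal P}|\phi|}\le C|\lambda|^{n_*-n(z)}\le C\big(\theta^{-n(z)}/R\big)^{3/4}\le C\big(s^{-1/2}+R^{-3/4}\big).
$$
Finally, a point farther than $\delta$ from $\mathcal P$ in the original coordinates has $|z|>c\delta\sqrt K$, and $R^{-1}=\nu\sqrt{2DK}$. This proves (4) when $c\delta\sqrt K\geq1$. For smaller $\delta$, both ratios are bounded by a constant, which suffices. ∎

*Proof of Theorem 3.* Apply (17) at $z=p$ and $n=n_*$, with $m$ and with $m+T$. The same point $p'$ occurs both times. With $A_k=\mathcal L^{n_*+k}\rho_{p'}(p)>0$,
$$
\lambda^{n_*+k}\phi(p)=\kappa_{p'}A_k+O(\theta^{3m/2})+o(1),\qquad k=m,\ m+T .
$$
Eliminating $\phi(p)$ gives
$$
\kappa_{p'}(A_{m+T}-\lambda^TA_m)=O(\theta^{3m/2})+o(1).
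$$
Since $\omega^T\ne1$, the number $\lambda^T$ stays away from $[0,\infty)$. So the bracket has modulus at least $cA_m$, and $\kappa_{p'}A_m$ obeys the same error bound. It follows that
$$
|\phi(p)|\le|\lambda|^{-n_*}\big[C\theta^{m/2}+o(1)\big].
$$
Divide by (18), take the limit (3), and let $m\to\infty$. ∎

***Power spectra.*** Ref. [2] models the autocorrelation of a packet placed on the scar by a single exponential. We can now control the error. Take $\nu=1$ and
$$
\mathcal C(k)=\int\rho_0\,\mathcal L^k\rho_0\Big/\int\rho_0^2 .
$$
Integration against $\rho_0$ is uniformly bounded on $\mathcal H$. So (9) gives, uniformly in $k$,
$$
\mathcal C(k)=c_0+c_1\lambda^k+O(e^{-3k\Lambda/2}),\qquad c_0=O(1/K). \tag{19}
$$

The amplitude $c_1$ stays bounded away from zero. Indeed, by (S), orbits with $|u_{-1}|,|u_k|\le1$ remain bounded and have $J_k\le C\theta^{-k}$, so they fill an area of at least $c\theta^k$. For fixed $k$ the noise changes $\mathcal C(k)$ by $o(1)$. Thus $\mathcal C(k)\ge c\theta^k-o(1)$, and one large $k$ in (19) gives $c_1\ge c>0$.

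The transform $\sum_{k\ge0}[\mathcal C(k)-c_0]e^{ik\Omega}$ is therefore $c_1/(1-\lambda e^{i\Omega})$, plus a function analytic for $\operatorname{Im}\Omega>-3\Lambda/2$. Its leading pole tends to $-i\Lambda$. The linewidth is set by the least unstable orbit, as Ref. [2] suggested.

***Conclusion.*** For the perturbed cat maps (2), the slow eigenfunctions concentrate entirely on the least unstable periodic orbits in the limit (3). Those orbits determine the whole limiting spectrum, and the phase of an eigenvalue can force an anti-scar. The estimates are uniform as the noise vanishes.

The results require $K$ to be large, and we have not computed $K_0$. They do not cover the value $K=1$ simulated in Ref. [2], or the stadium billiard. The exponents in (4) have not been optimized.

---

**References**

[1] E. J. Heller, Phys. Rev. Lett. **53**, 1515 (1984).

[2] D. Lippolis, A. Shudo, K. Yoshida and H. Yoshino, *Scarring in classical chaotic dynamics with noise*, arXiv:2101.08362.

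[3] K. Yoshida, H. Yoshino, A. Shudo and D. Lippolis, *Eigenfunctions of the Perron-Frobenius operator and the finite-time Lyapunov exponents in uniformly hyperbolic area-preserving maps*, arXiv:2101.11701.

[4] D. Lippolis, *Thermodynamics of chaotic relaxation processes*, arXiv:2404.09130.

[5] P. H. Haynes and J. Vanneste, Phys. Fluids **17**, 097103 (2005).

[6] H. H. Rugh, Nonlinearity **5**, 1237 (1992).

[7] M. Blank, G. Keller and C. Liverani, Nonlinearity **15**, 1905 (2002).

[8] F. Faure and N. Roy, Nonlinearity **19**, 1233 (2006).

[9] S. Gouëzel and C. Liverani, Ergodic Theory Dynam. Systems **26**, 189 (2006).

[10] A. Adam, *Generic non-trivial resonances for Anosov diffeomorphisms*, arXiv:1605.06493.

[11] J. Slipantschuk, O. F. Bandtlow and W. Just, arXiv:1605.02883 and arXiv:2211.05925.

[12] N. Dunford and J. T. Schwartz, *Linear Operators, Part II* (Interscience, 1963), Sec. XI.6; B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Ch. 9.

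[13] F. Faure, S. Nonnenmacher and S. De Bièvre, Commun. Math. Phys. **239**, 449 (2003).

[14] F. Faure and S. Nonnenmacher, Commun. Math. Phys. **245**, 201 (2004).

[15] P. Gaspard, *Chaos, Scattering and Statistical Mechanics* (Cambridge University Press, 1998).

[16] S. Aubry, R. S. MacKay and C. Baesens, Physica D **56**, 123 (1992).
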